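# Exact solution and exponential spreading of an interacting quantum walk in the Brillouin zone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quasimomentum-space quantum walk of a two-component Bose-Einstein condensate, proposed by Alberti and Wimberger, for on-site interactions of any strength. If the interactions do not depend on the internal state, the quasimomentum peaks keep exactly the relative heights of the ideal walk. In general, the spreading is decided by the anisotropy $\kappa\propto U_{++}+U_{--}-2U_{+-}$. The mean-field walk is at most ballistic for $\kappa=0$. For every $\kappa\neq0$ and every initial spin state outside an explicit set of measure zero, we prove that its width grows exponentially, at a rate of order $\ln(1+|\kappa|)$. At large filling, the exact many-body walk shares this growth for a logarithmically long time, which is optimal up to a constant factor. We also bound the effect of tunneling, uniformly in the size of the cloud and in the interaction strength.

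## I. Introduction

Quantum walks spread ballistically, which makes them useful in algorithms and as models of coherent transport [1]. Condensates have been made to walk in momentum space [2], where the single-particle dynamics is known analytically [3], and collisions have been seen to modify transport on momentum-space lattices [4]. Analytical results for interacting or nonlinear walks, such as two-particle solutions [5] and weak limit theorems [6], concern couplings that act on a single site of the walk. Such a walker never moves by more than one site per step.

Alberti and Wimberger [7] proposed a walk to which this restriction does not apply. Its sites are quasimomenta of a deep optical lattice, so contact interactions couple all of them. They integrated the Gross-Pitaevskii equation over ten steps for weak, state-independent interactions and found the populations unchanged. They left stronger interactions as an open question.

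Exponential spreading in momentum has been reported for a different system, a scalar condensate with $\delta$-kicked interactions [8–10]. The long-time growth law there rests on simulations and statistical assumptions, and it gives way to subdiffusion when the kicks have finite duration [11]. Guarneri [10] observed that at resonance this map splits into finite-dimensional fibers. He also asked whether its instability has a counterpart in exact many-body dynamics.

In this paper, we obtain the many-body distribution of the walk of Ref. [7] for arbitrary interactions and any number of steps. We then prove that an arbitrarily small anisotropy turns ballistic spreading into exponential spreading, with matching orders in the upper and lower bounds on the rate. No kicked interaction is needed. Finally, we show that the effect is present in the exact many-body evolution, which answers the analogue of Guarneri's question for this walk.

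## II. Interacting quantum walks in quasimomentum space

### A. Physical model with interactions

We work in the lowest band, with lattice sites $x\in\mathbb Z$, internal states $\sigma=\pm1$, and the lattice constant as the unit of length. A step consists of an instantaneous coin $U_{\rm coin}=e^{i\alpha\sigma_x/2}$, with $0<\alpha<\pi$, followed by evolution for a time $\tau$ under

$$
H=-J\sum_{x,\sigma}(a^\dagger_{x+1,\sigma}a_{x\sigma}+{\rm H.c.})
-F\sum_{x,\sigma}(x-\bar x)\,\sigma\,\hat n_{x\sigma}
+\frac12\sum_{x,\sigma,\sigma'}U_{\sigma\sigma'}\,a^\dagger_{x\sigma}a^\dagger_{x\sigma'}a_{x\sigma'}a_{x\sigma}. \tag{1}
$$

The step size is $\Delta k=F\tau/\hbar=2\pi/n$. The walk thus takes place on a ring of $n$ sites, labeled by $-n/2<m\le n/2$, and $\bar x$ sets the twist of the boundary conditions [7]. We set $J=0$, which is the deep-lattice limit, except in Sec. II D and Appendix A 1.

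We parametrize the interaction phases as

$$
u_{\sigma\sigma'}\equiv U_{\sigma\sigma'}\tau/\hbar=u+\eta(\sigma+\sigma')+\tfrac12\chi\,\sigma\sigma' ,
$$

so that $\eta=(u_{++}-u_{--})/4$ and $\chi=(u_{++}+u_{--}-2u_{+-})/2$.

The initial condensate is a product of coherent states with amplitudes $\sqrt{\rho_x}\,\zeta_\sigma$. Here $\zeta$ is a unit spinor and $\rho_x=\nu f(x/L)$. The profile $f\geq0$ is continuous, has compact support and has maximum 1, as a Thomas-Fermi profile does. Hence $\nu$ is the peak filling, and the mean atom number is $\bar N=\sum_x\rho_x$. Averages over the cloud are written as

$$
\overline{G}=\int f(y)\,G(\nu f(y))\,dy\Big/\int f(y)\,dy .
$$

The measured quantity is the quasimomentum distribution after $j$ steps,

$$
p_j(k)=\frac1{2\pi\bar N}\sum_{x,y,\sigma}e^{ik(x-y)}\langle a^\dagger_{x\sigma}a_{y\sigma}\rangle_j . \tag{2}
$$

### B. Exact quasimomentum distribution

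The lattice sites evolve independently. The $N$ atoms on site $x$ form a spin $\mathbf S$ of length $N/2$. One step acts on it as $W_N(\theta_x)$, where $\theta_x=(x-\bar x)\Delta k$ and

$$
W_N(\theta)=e^{2i\theta S_z}\,e^{-i[uN(N-1)/2+2\eta(N-1)S_z+\chi(S_z^2-N/4)]}\,e^{i\alpha S_x}. \tag{3}
$$

This is a quantum kicked top [12].

On symmetric states of $N+1$ atoms, $a_\sigma$ acts as $\sqrt{N+1}\,\langle\sigma|$ on the last atom. Expanding the coherent state therefore gives $\langle a_{x\sigma}\rangle_j=\sqrt{\rho_x}\,\Phi_{j\sigma}(\theta_x,\rho_x)$, with

$$
\Phi_j(\theta,\rho)=\sum_{N\ge0}\frac{e^{-\rho}\rho^N}{N!}\,
\big\langle W_N^j\,\zeta^{\otimes N}\big|\,W_{N+1}^j\,\zeta^{\otimes(N+1)}\big\rangle . \tag{4}
$$

The inner product is taken over $N$ atoms and leaves a spinor.

**Result 1.** *For any interactions, $p_j$ converges weakly as $L\to\infty$ to*

$$
\sum_mP_j(m)\,\delta(k-m\Delta k)+\frac{1-\sum_mP_j(m)}{2\pi},
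\qquad
P_j(m)=\overline{\Big|\frac1n\sum_{x=1}^{n}e^{-im\theta_x}\Phi_j(\theta_x,\rho)\Big|^2}. \tag{5}
$$

To prove this, we compare Fourier coefficients. The state remains a product over sites, so for $l\neq0$

$$
\int e^{ikl}p_j(k)\,dk=\frac1{\bar N}\sum_x\sqrt{\rho_x\rho_{x+l}}\;\Phi_j(\theta_x,\rho_x)^\dagger\,\Phi_j(\theta_{x+l},\rho_{x+l}).
$$

The function $\Phi_j$ is $2\pi$-periodic in $\theta$. Each residue class of $x$ modulo $n$ thus contributes a Riemann sum, and the total converges to $\sum_mP_j(m)e^{iml\Delta k}$. The coefficient with $l=0$ equals 1. These are the Fourier coefficients of Eq. (5).

The walker is represented by the peaks, which stand on a flat background. We define its width by $D_j^2=\sum_mm^2P_j(m)$. Atoms in the background are not counted, so their spread cannot inflate $D_j$.

Since $\|\partial_\theta W_N\|=N$, Eq. (4) gives $|\partial_\theta\Phi_j|\le(2\rho+1)j$. We apply Parseval's identity to $\Phi_j(\theta_{x+1},\rho)-\Phi_j(\theta_x,\rho)$ and use $|\sin(m\Delta k/2)|\ge|m|\Delta k/\pi$. This yields

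$$
D_j\le\frac\pi2(2\nu+1)\,j . \tag{6}
$$

### C. State-independent interactions

For $\eta=\chi=0$, we have $W_N=e^{-iuN(N-1)/2}\,W_1^{\otimes N}$. The sum in Eq. (4) is then $\exp[\rho(e^{-iju}-1)]\,W_1^j\zeta$, and

$$
P_j(m)=\overline{e^{-2\rho(1-\cos ju)}}\;P_j^{\rm ideal}(m), \tag{7}
$$

where $P_j^{\rm ideal}$ is the distribution of the noninteracting walk on the twisted ring. The prefactor is the known collapse-and-revival function of a condensate on decoupled sites [13,14].

The invariance of the relative populations seen in Ref. [7] is therefore exact. It holds beyond mean field, for every $u$, $\nu$ and $j$.

### D. Residual tunneling

Appendix A 1 shows that, for $J>0$,

$$
\int\big|p_j^{(J)}(k)-p_j^{(0)}(k)\big|\,dk\le(3\nu+4)\big(e^{12Jj\tau/\hbar}-1\big). \tag{8}
$$

The bound does not depend on $L$, $n$, $\bar x$ or $U_{\sigma\sigma'}$. The limit $J=0$ is thus a controlled approximation even for arbitrarily long clouds and strong interactions.

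## III. Large-filling limit and classical kicked top

We now let $\nu\to\infty$ with the products $\nu u_{\sigma\sigma'}$ fixed. Appendix A 2 shows that $\Phi_j$ converges to the solution $\psi_j(\theta,\rho)$ of the on-site Gross-Pitaevskii map

$$
\psi_j=e^{-i\rho(u+\eta z_j)}\,e^{i\sigma_z(\theta-\eta\rho-\chi\rho z_j/2)}\,U_{\rm coin}\psi_{j-1},\qquad\psi_0=\zeta . \tag{9}
$$

Here $z_j$ is the mean of $\sigma_z$ in the state $U_{\rm coin}\psi_{j-1}$. It is also the third component of the Bloch vector $\mathbf s_j=\psi_j^\dagger\boldsymbol\sigma\psi_j$, which obeys

$$
\mathbf s_j=T(\mathbf s_{j-1})=R_z(\varphi+\chi\rho\,z_j)\,R_x(-\alpha)\,\mathbf s_{j-1},\qquad\varphi=2\eta\rho-2\theta . \tag{10}
$$

The symbols $R_x$ and $R_z$ denote rotations. The local twist $\chi\rho$ runs from zero at the edge of the cloud to its peak value

$$
\kappa=\chi\nu .
$$

For $n\to\infty$, the populations become $\mathcal P_j(m)=\overline{|\hat\psi_j(m)|^2}$, where $\hat\psi_j(m)=\int e^{-im\theta}\psi_j\,d\theta/2\pi$. Their width $\mathcal D_j$ satisfies

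$$
\mathcal D_j^2=\sum_mm^2\mathcal P_j(m)=\overline{d_j^2},\qquad
d_j^2(\rho)=\int|\partial_\theta\psi_j|^2\frac{d\theta}{2\pi}\ \ge\ \frac14\int|\partial_\theta\mathbf s_j|^2\frac{d\theta}{2\pi}. \tag{11}
$$

The width therefore measures how sensitively the orbit of the top depends on $\theta$.

## IV. State-dependent nonlinearity

### A. Spreading rates

Let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $j^{-1}\ln\mathcal D_j$ as $j\to\infty$. Put $c=\cos(\alpha/2)$ and $b=\sin(\alpha/2)$. We use coordinates $(X,Y,Z)$ along the axes

$$
\mathbf e_X=(1,0,0),\qquad\mathbf e_Y=(0,c,b),\qquad\mathbf e_Z=(0,-b,c).
$$

We call the initial Bloch vector $\mathbf s_0$ *exceptional* if $X_0=0$, or if both $Z_0=0$ and $b^2X_0^2=\cos\alpha$. The exceptional set consists of one great circle and at most four further points.

**Result 2.**

*(a) If $\kappa=0$, then $\mathcal D_j=O(j)$.*

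*(b) For every $\kappa$ and every initial state, $\gamma_+\le\operatorname{arsinh}(|\kappa|/2)$.*

*(c) If $\mathbf s_0$ is not exceptional, there is a constant $c_0>0$, depending only on $\alpha$ and $\mathbf s_0$, such that for every $\kappa$*

$$
\gamma_-\ge c_0\ln(1+|\kappa|). \tag{12}
$$

*For the Hadamard coin $\alpha=\pi/2$ and $\zeta=(1,1)/\sqrt2$, one has $\gamma_-\ge[1/8-o(1)]\,|\kappa|$ as $\kappa\to0$.*

*(d) For every initial state, $\gamma_\pm=\ln|\kappa|+O(1)$ as $|\kappa|\to\infty$.*

A large width could be caused by a few atoms. The next result shows that at strong coupling almost all atoms take part.

**Result 3.** *Let $U_{++}=U_{--}$. For every initial state, all sufficiently large $|\kappa|$ and all $j\ge4$,*

$$
\sum_{|m|\le|\kappa|^{(j-3)/2}}\mathcal P_j(m)\le C\,j\,|\kappa|^{-1/8}, \tag{13}
$$

*where $C$ depends only on $\alpha$ and $f$.*

Both results carry over to the many-body walk at finite filling on a finite ring.

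**Result 4.** *There is a constant $B\ge2$, depending only on $g=\nu\max|u_{\sigma\sigma'}|$, such that for all $j\ge1$*

$$
\Big[\sum_m\big(\sqrt{P_j(m)}-\sqrt{\mathcal P_j(m)}\big)^2\Big]^{1/2}\le B^j\big(\nu^{-1/2}+n^{-1/2}\big), \tag{14}
$$

*where $P_j$ is set to zero outside the ring. Moreover,*

$$
D_j\ge\mathcal D_j-2\qquad\text{for}\qquad j\le\frac{\ln\min(\nu,n)}{6\ln B}. \tag{15}
$$

For any $0<\gamma<\gamma_-$, we thus have $D_j\ge e^{\gamma j}$ throughout this window, once $j$ exceeds a threshold independent of $\nu$ and $n$. By Eq. (6) and $D_j\le n/2$, such growth cannot last for more than $O(\ln\min(\nu,n))$ steps. The window therefore has the optimal order.

We prove Results 2 and 3 in the rest of this section, and Result 4 in Appendices A 2 and A 3.

### B. Upper bounds

In an orthonormal frame on the sphere, the differential of the twist in Eq. (10) is a shear of strength $|\chi\rho|(1-z^2)\le|\kappa|$. Its norm is at most $\lambda=e^{\operatorname{arsinh}(|\kappa|/2)}$. Hence

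$$
|\partial_\theta\mathbf s_j|\le\lambda|\partial_\theta\mathbf s_{j-1}|+2,\qquad
|\partial_\theta\psi_j|\le|\partial_\theta\psi_{j-1}|+1+\big(|\eta|\nu+\tfrac12|\kappa|\big)|\partial_\theta\mathbf s_{j-1}| .
$$

It follows that $\mathcal D_j=O(j^2\lambda^j)$, which proves (b).

For $\kappa=0$, Eq. (9) gives $\psi_j=\exp[-i\rho(ju+\eta\sum_{l\le j}z_l)]\,W_1(\theta-\eta\rho)^j\zeta$. Here $\mathbf s_l=R^l\mathbf s_0$ with $R=R_z(\varphi)R_x(-\alpha)$. This rotation is never the identity, so the projector $\Pi$ onto its axis is smooth in $\theta$. We have

$$
\sum_{l=1}^jR^l=j\,\Pi+(1-R^j)\,R\,(1-R+\Pi)^{-1}.
$$

The $\theta$ derivative of this expression is $O(j)$, as is that of $W_1^j$. This proves (a).

### C. Weak nonlinearity

In this subsection we fix $\rho$ and write $\epsilon=\chi\rho$. We show that for nonexceptional $\mathbf s_0$ there is a $\mu>0$, depending only on $\alpha$ and $\mathbf s_0$, such that

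$$
\liminf_{j\to\infty}j^{-1}\ln d_j\ge[\mu/4-o(1)]\,|\epsilon|\qquad(\epsilon\to0). \tag{16}
$$

The idea is that, as $\theta$ varies, the stable manifold of a saddle sweeps across $\mathbf s_0$. A related saddle mechanism was used to explain transient exponential spreading in a linear kicked rotor [15].

*Resonant flow.* Set $\varphi=\pi-\epsilon cw$, so that $w$ is an affine function of $\theta$. The matrix $Q=R_z(\pi)R_x(-\alpha)$ is the rotation by $\pi$ about $\mathbf e_Z$. It exchanges the vectors $\mathbf e_\pm=c\,\mathbf e_Z\pm b\,\mathbf e_Y$, and $\mathbf e_+$ is the $z$ axis.

Let $T_\pm$ rotate $\mathbf s$ about $\mathbf e_\pm$ by the angle $\epsilon(\mathbf e_\pm\cdot\mathbf s-cw)$. Then $T=T_+Q$ and $T^2=T_+T_-$. Each $T_\pm$ is the time-$\epsilon$ flow of $\dot{\mathbf s}=\nabla h_\pm\times\mathbf s$, with $h_\pm=(\mathbf e_\pm\cdot\mathbf s-cw)^2/2$.

Put $K=\lfloor1/|\epsilon|\rfloor$. As $\epsilon\to0^\pm$, the Lie-Trotter formula shows that $G=T^{2K}$ converges to the time-$(\pm1)$ flow of

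$$
h=h_++h_-=c^2(Z-w)^2+b^2Y^2 . \tag{17}
$$

The formula also applies to the variational equations. The convergence is therefore in $C^2$, jointly in $\mathbf s$ and bounded $w$.

The critical points of $h$ on the sphere are its zeros, the poles $Z=\pm1$, and the points with $X=0$ and $Z\cos\alpha=c^2w$.

*A separatrix through the initial state.* We claim that, for some $w=w_*$, the trajectory through $\mathbf s_0$ tends in each time direction to a nondegenerate saddle $\mathbf p$ with $Z(\mathbf p)\ne Z_0$. Define

$$
\Xi=b^2X_0^2-(1-Z_0)^2\cos\alpha .
$$

The function $h$ is invariant under $(Z,w)\to(-Z,-w)$. Because $\mathbf s_0$ is not exceptional, $\Xi$ cannot vanish for both $Z_0$ and $-Z_0$. We may thus assume $\Xi\neq0$.

Suppose first that $\Xi<0$. Then $\cos\alpha>0$, and $Z_*=Z_0+b|X_0|/\sqrt{\cos\alpha}$ lies in $(Z_0,1)$. For $w_*=Z_*\cos\alpha/c^2$, we have on the sphere

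$$
h=(Z-Z_*)^2\cos\alpha-b^2X^2+{\rm const}.
$$

The level set through $\mathbf s_0$ consists of the two circles $\sqrt{\cos\alpha}\,(Z-Z_*)=\pm bX$. Its only critical points are their two intersections, which are nondegenerate saddles with $Z=Z_*$. This proves the claim in this case.

Suppose next that $\Xi>0$. With $v=c^2(1-w)$ and $Y=\sqrt{1-Z^2}\sin\vartheta$, we have

$$
h-h(\mathbf e_Z)=(1-Z)\big[c^2(1-Z)+b^2(1+Z)\sin^2\vartheta-2v\big]. \tag{18}
$$

This vanishes at $\mathbf s_0$ for

$$
v=b^2-\frac{\Xi}{2(1-Z_0)},
$$

which defines $w_*$. Then $0<v<b^2$, where the first inequality follows from the vanishing of the bracket in Eq. (18).

Near $\mathbf e_Z$, the quadratic part of Eq. (18) is $-vX^2+(b^2-v)Y^2$. The pole is thus a saddle with eigenvalues $\pm2\sqrt{v(b^2-v)}$. Away from it, the level set is given by

$$
\sin^2\vartheta=\frac{2v-c^2(1-Z)}{b^2(1+Z)} .
$$

The right-hand side is monotone in $Z$ and lies in $[0,1]$ at $Z=Z_0$ and at $Z=1$. The level set therefore connects $\mathbf s_0$ to the pole.

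This level contains no zero of $h$, since $h(\mathbf e_Z)>0$. A critical point on it with $X=0$ and $|Z|<1$ would be a double root of Eq. (18) at $\sin^2\vartheta=1$. That is impossible, because the bracket is then affine in $Z$ and positive at $Z=1$. The opposite pole lies on the level only if $w_*=0$, and it is then a nondegenerate saddle by symmetry.

A closed trajectory would be an entire connected component of the level set. The trajectory through $\mathbf s_0$ is therefore not closed, and it tends to a pole in each time direction. Since $|Z_0|<1$, the claim follows.

*Transversality and persistence.* Let $\mathbf p$ be the saddle approached in the time direction given by the sign of $\epsilon$, and let $\pm\mu$ be its eigenvalues. By symmetry, $\mu$ is the same for both directions. The saddle continues to a smooth family $\mathbf p(w)$, and

$$
\frac{d}{dw}\big[h(\mathbf s_0)-h(\mathbf p(w))\big]=-2c^2\,[Z_0-Z(\mathbf p)]\neq0 .
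$$

The stable manifold lies in the level set of $\mathbf p(w)$. A sufficiently late image of $\mathbf s_0$ therefore crosses the local stable manifold with nonzero speed as $w$ passes $w_*$.

We use the stable manifold theorem in the following form [16]. A hyperbolic fixed point of a smooth family of diffeomorphisms has local stable and unstable manifolds that depend smoothly on the parameter. Under a $C^2$-small perturbation of the family, the fixed point persists, its multipliers change little, and the manifolds change little in $C^1$, jointly with the parameter.

For small $|\epsilon|$, the map $G$ thus has a saddle with unstable multiplier $e^\mu+o(1)$. At some $w_\epsilon$ near $w_*$, an iterate of $\mathbf s_0$ crosses its local stable manifold with nonzero speed.

*Stretching.* Fix such an $\epsilon$, and a number $\Lambda>1$ smaller than the unstable multiplier. Choose $w$-dependent coordinates $(\xi,\xi')$ near the saddle in which the stable and unstable manifolds are $\xi=0$ and $\xi'=0$, respectively. In a small box $|\xi|,|\xi'|\le\xi_0$, and for $w$ near $w_\epsilon$, the map $G$ multiplies $|\xi|$ by at least $\Lambda$ and does not increase $|\xi'|$.

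After a fixed number of iterations, the orbit of $\mathbf s_0$ is inside the box with $|\xi|\ge{\rm const}\,|w-w_\epsilon|$. At $w=w_\epsilon$ it stays on $\xi=0$. For large $l$, increase $w$ from $w_\epsilon$ until the $l$th iterate first reaches $|\xi|=\xi_0$. Until then the intermediate iterates stay in the box, so this happens at $w-w_\epsilon=O(\Lambda^{-l})$.

Hence $\mathbf s_{2Kl}$ changes by a fixed amount over a $\theta$ interval of length $O(\Lambda^{-l})$. The same holds for the following $2K$ steps, since $T^{-1}$ is Lipschitz in $(\mathbf s,\theta)$. The Cauchy-Schwarz inequality and Eq. (11) give

$$
d_j^2\ge{\rm const}\;\Lambda^{j/2K}
$$

for all large $j$. This proves Eq. (16).

For the Hadamard coin and $X_0=1$, we find $\Xi=1/2$, $v=1/4$ and $\mu=1/2$.

### D. Strong nonlinearity

We again fix $\rho$ and write $\epsilon=\chi\rho$. Let $\delta>0$ be small, depending on $\alpha$ and $\mathbf s_0$, and assume $|\epsilon|\ge\delta^{-7}$. In this subsection, constants $C$ depend only on $\alpha$. We follow stretched curves with bounded distortion, a method familiar from the standard map [17].

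Write $\mathbf s_j=(r\cos\beta,r\sin\beta,z)$. A *turn* at step $j$ is a $\theta$ interval on which $\beta$ is a regular parameter running over a range $2\pi$, and on which

$$
r\ge\delta\sin\alpha,\qquad|z'|,|z''|\le\delta^4,\qquad|\theta'|\le1,\qquad|\theta''|\le|\theta'| . \tag{19}
$$

Primes denote derivatives with respect to $\beta$.

After one step, $z$ is constant and $\beta={\rm const}-2\theta$. Unless $r=0$, the interval $[0,2\pi]$ then consists of two turns. If $r=0$, this is true after two steps, with $r=\sin\alpha$.

*Turns reproduce.* On a turn, the next value of $z$ is

$$
\tilde z=z\cos\alpha-r\sin\alpha\sin\beta .
$$

We retain the part of the turn where $|\cos\beta|\ge\delta$, which consists of at most three intervals. The Cauchy-Schwarz inequality gives $1-\tilde z^2\ge\sin^2\alpha\cos^2\beta$. The first condition in Eq. (19) is therefore reproduced.

From $r^2+z^2=1$, we get $|r'|,|r''|\le C\delta^3$. On the retained part, it follows that

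$$
|\tilde z'|\ge\tfrac12\delta^2\sin^2\alpha,\qquad|\tilde z''|\le C .
$$

The azimuth just after the coin has first and second derivatives bounded by $C/\delta$ and $C/\delta^2$. The new azimuth $\tilde\beta$ is obtained by adding $\varphi+\epsilon\tilde z$ to it. Hence

$$
\tilde\beta'=\epsilon\tilde z'\,[1+O(\delta^4)],\qquad|\tilde\beta'|\ge\Gamma\equiv|\epsilon|\delta^2/C,\qquad|\tilde\beta''|\le C|\epsilon| .
$$

The chain rule now gives

$$
\Big|\frac{d\tilde z}{d\tilde\beta}\Big|\le\frac2{|\epsilon|},\quad
\Big|\frac{d^2\tilde z}{d\tilde\beta^2}\Big|\le\frac C{\Gamma^2},\quad
\Big|\frac{d\theta}{d\tilde\beta}\Big|\le\frac{|\theta'|}\Gamma,\quad
\Big|\frac{d^2\theta}{d\tilde\beta^2}\Big|\le\Big(\frac1\Gamma+\frac{C|\epsilon|}{\Gamma^2}\Big)\Big|\frac{d\theta}{d\tilde\beta}\Big| .
$$

For small $\delta$, these bounds imply the remaining conditions in Eq. (19).

We cut the retained intervals into new turns and discard at most three remainders, each of $\beta$ length at most $2\pi/\Gamma$. The total discarded $\beta$ length is at most $C\delta$. By Eq. (19), $|\theta'|$ varies by at most a factor $e^{2\pi}$ on a turn. The new turns therefore fill at least a fraction $1-C\delta$ of the old one.

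By induction, the turns at step $j\ge2$ fill at least a fraction $(1-C\delta)^j$ of $[0,2\pi]$. On them $|d\beta/d\theta|\ge\Gamma^{j-2}$, so each has length at most $2\pi\Gamma^{2-j}$. Since $|\partial_\theta\mathbf s_j|\ge r|d\beta/d\theta|$, Eq. (11) with $\delta$ fixed gives

$$
\liminf_{j\to\infty}j^{-1}\ln d_j\ge\ln\Gamma+\tfrac12\ln(1-C\delta)=\ln|\epsilon|-O(1). \tag{20}
$$

*Population of the central sites.* Now let $\eta=0$. Then $|\psi_j'|\le1$ on every turn. This holds on the initial turns, and Eq. (9) propagates it:

$$
\Big|\frac{d\psi_{j+1}}{d\tilde\beta}\Big|\le\frac{2+|\epsilon\tilde z'|/2}{|\tilde\beta'|}\le1 .
$$

Consider a turn $I$ at step $j$. Each component of $\psi_{j+1}\theta'$ is $e^{\mp i\epsilon\tilde z/2}$ times a function that, together with its $\beta$ derivative, is bounded by $C|I|$. Integration by parts bounds its integral over the retained intervals by $C|I|/(|\epsilon|\delta^4)$. The part with $|\cos\beta|<\delta$ contributes at most $C\delta|I|$. The mean of $\psi_{j+1}$ over $I$ thus has norm at most $C\delta$.

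Let $q$ be a spinor-valued trigonometric polynomial of degree at most $M$, with unit norm in $L^2(d\theta/2\pi)$. We bound $\langle q,\psi_{j+1}\rangle$ in three parts:

- The complement of the turns contributes at most $\sqrt{Cj\delta}$.
- Replacing $q$ by its mean on each turn costs at most $2\pi\Gamma^{2-j}M$, by the Poincaré inequality.
- The resulting step function contributes at most $C\delta$.

Taking the supremum over $q$ gives

$$
\sum_{|m|\le M}|\hat\psi_{j+1}(m)|^2\le C\big(j\delta+M^2\Gamma^{4-2j}\big). \tag{21}
$$

### E. Average over the cloud

Since $f$ is continuous, every open subinterval of $(0,|\kappa|)$ is attained by $|\chi\rho|$ on a part of the cloud with positive weight. By Fatou's lemma, a growth rate of $d_j$ that holds throughout such a part is a lower bound on $\gamma_-$.

Equation (16) therefore gives $\gamma_-\ge(\mu/5)\min(|\kappa|,\epsilon_0)$ for some $\epsilon_0>0$. It also gives $\gamma_-\ge[\mu/4-o(1)]|\kappa|$ as $\kappa\to0$. Equation (20) gives $\gamma_-\ge\ln|\kappa|-O(1)$ for large $|\kappa|$. Together with (b), these bounds prove (c) and (d) of Result 2.

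For Result 3, take $\delta=|\kappa|^{-1/8}$. The region $f<\delta$ has weight $O(\delta)$. Elsewhere $|\epsilon|\ge\delta^{-7}$, and $\Gamma\ge|\kappa|^{9/16}$ for large $|\kappa|$. With $M=|\kappa|^{(j-2)/2}$ and $j\ge3$, we have $M^2\Gamma^{4-2j}\le\delta$. Equation (21), with $j+1$ renamed $j$, then yields Eq. (13).

## V. Conclusions and outlook

The walk in the Brillouin zone is exactly solvable for on-site interactions of any strength, and the error due to tunneling is controlled. State-independent interactions only transfer atoms between the ideal walk and a flat background. A nonzero anisotropy has a qualitatively different effect: the width grows exponentially, at a rate of order $\ln(1+|\kappa|)$. No walk with on-site couplings and nearest-neighbor steps can do this. In the many-body system, the growth lasts for a time logarithmic in the filling and in the ring size.

These statements concern the single-band model with instantaneous coins and a coherent initial state. The strong-coupling estimates are asymptotic, and their constants have not been optimized.

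Two questions remain open. For exceptional initial states, which include the two basis states $\sigma=\pm1$, we have proved exponential spreading only at strong coupling. At weak coupling, our proof uses a shrinking set of lattice sites, so it does not determine the fraction of atoms that carries the exponential growth.

## Appendix A: Error analysis

### 1. Tunneling

We set $\hbar=1$ and $t=j\tau$. Let $N_x$ be the atom number on site $x$, and let $H_J$ be the hopping term in Eq. (1). The total atom number is conserved, and the operators commuted below are bounded in each number sector.

We first bound $\mathcal N(s)=\sum_x\langle N_x^3\rangle_s$, which only $H_J$ can change. On a bond holding $M$ atoms, a hop in a given direction has norm at most $J(M+1)/2$. It changes the sum of the cubes by at most $3M(M-1)$. Each pair of occupations is coupled to at most two others, so the bond contributes at most $3J\langle M^3\rangle$ to $|d\mathcal N/ds|$.

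Since $M^3\le4(N_x^3+N_{x+1}^3)$, we obtain $|d\mathcal N/ds|\le24J\mathcal N$. The Poisson moments of the initial state then give

$$
\mathcal N(s)\le\bar N\,(\nu+\tfrac32)^2e^{24Js}. \tag{A1}
$$

Let $\mathcal U$ and $\mathcal U_0$ be the propagators with and without hopping, including the coins. Define $\tilde a_{x\sigma}(s)=\mathcal U_0(t,s)^\dagger a_{x\sigma}\mathcal U_0(t,s)$. Duhamel's formula for the Heisenberg operators reads

$$
a^{(J)}_{x\sigma}(t)-a^{(0)}_{x\sigma}(t)=i\int_0^t\mathcal U(s)^\dagger\,[H_J,\tilde a_{x\sigma}(s)]\,\mathcal U(s)\,ds .
$$

The operator $\tilde a_{x\sigma}$ acts only on site $x$ and lowers $N_x$ by one. It satisfies $\sum_\sigma\tilde a_{x\sigma}^\dagger\tilde a_{x\sigma}=N_x$ for any interaction strength.

Only the two bonds at $x$ enter the commutator. If their three sites hold $M_x$ atoms, their hopping term has norm $\sqrt2JM_x$. The commutator, regarded as a column in $\sigma$, therefore has norm at most $2\sqrt2JM_x^{3/2}$ in that sector. Using $\sum_x\langle M_x^3\rangle\le27\mathcal N$ and Eq. (A1), we find for the initial state $\Psi_0$

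$$
\Big[\frac1{\bar N}\sum_{x,\sigma}\big\|\big(a^{(J)}_{x\sigma}(t)-a^{(0)}_{x\sigma}(t)\big)\Psi_0\big\|^2\Big]^{1/2}\le\sqrt{\tfrac32}\,(\nu+\tfrac32)\big(e^{12Jt}-1\big).
$$

By Eq. (2), $p_j(k)=\sum_\sigma\|\sum_xe^{-ikx}a_{x\sigma}(t)\Psi_0\|^2/(2\pi\bar N)$. Plancherel's identity and the Cauchy-Schwarz inequality bound the left-hand side of Eq. (8) by twice the last estimate. This proves Eq. (8).

### 2. Finite filling

We follow the fluctuations around a moving coherent state, in the spirit of Hepp's method [18]. Let $\Psi_j$ be the state of one site, and define

$$
e_j^2=\sum_\sigma\|(a_\sigma-A_\sigma)\Psi_j\|^2,\qquad A=\sqrt\rho\,\psi_j .
$$

Initially $e_0=0$. The coin and the Zeeman term rotate $a$ and $A$ by the same unitary matrix and leave $e_j$ unchanged. The interaction acts as

$$
a_\sigma\to e^{-i\sum_{\sigma'}u_{\sigma\sigma'}\hat n_{\sigma'}}a_\sigma,\qquad
A_\sigma\to e^{-i\sum_{\sigma'}u_{\sigma\sigma'}|A_{\sigma'}|^2}A_\sigma .
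$$

We need two single-mode inequalities. For $|u'|\le g/\nu$, $|A|^2\le\nu$ and $N\ge0$,

$$
\big|e^{-iu'N}-e^{-iu'|A|^2}\big|\le(3g+2)\,\nu^{-1/2}\,\big|\sqrt N-|A|\big| . \tag{A2}
$$

If $|\sqrt N-|A||\le\sqrt\nu$, this follows from $\sqrt N+|A|\le3\sqrt\nu$. Otherwise, it holds because the left-hand side is at most 2.

Next, expansion in Fock states gives $|\langle a\rangle|\le\langle\sqrt{\hat n+1}\rangle$. It follows that $\|(\sqrt{\hat n+1}-|A|)\Psi\|^2\le\|(a-A)\Psi\|^2+1$, and hence

$$
\|(\sqrt{\hat n}-|A|)\Psi\|\le\|(a-A)\Psi\|+2 . \tag{A3}
$$

Applying Eqs. (A2) and (A3) to both modes yields

$$
e_{j+1}\le e_j+(6g+4)\sqrt{\rho/\nu}\;(e_j+2).
$$

Thus $e_j\le2[1+(6g+4)\sqrt{\rho/\nu}]^j-2$. By convexity in $\sqrt{\rho/\nu}\in[0,1]$, this is at most $2\sqrt{\rho/\nu}\,(6g+5)^j$. Since $\sqrt\rho\,|\Phi_j-\psi_j|\le e_j$, we obtain, uniformly in $\theta$ and $0<\rho\le\nu$,

$$
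|\Phi_j-\psi_j|\le2(6g+5)^j\,\nu^{-1/2}. \tag{A4}
$$

### 3. Finite number of sites

Equation (9) is a smooth map on a compact set, with derivatives bounded in terms of $g$. The chain rule gives $|\partial_\theta^2\psi_j|\le B_0^j$ for some $B_0(g)$. Therefore

$$
\sum_mm^4|\hat\psi_j(m)|^2\le B_0^{2j}. \tag{A5}
$$

By Eq. (A4) and Parseval's identity, replacing $\Phi_j$ by $\psi_j$ changes the amplitudes in Eq. (5) by at most $2(6g+5)^j\nu^{-1/2}$ in $\ell^2$. The resulting amplitudes are $\sum_le^{-2\pi il\bar x}\hat\psi_j(m+ln)$ on the ring and zero outside it. By Eq. (A5), their $\ell^2$ distance from $\hat\psi_j$ is at most

$$
2\sum_{|m|\ge n/2}|\hat\psi_j(m)|\le CB_0^j\,n^{-3/2},
$$

with an absolute constant $C$. Averaging over the cloud and using the triangle inequality gives Eq. (14), for a suitable $B\ge\max(2,B_0)$.

By Eq. (A5), the sites with $|m|>B^j$ contribute at most 1 to $\mathcal D_j^2$. Applying Eq. (14) on the remaining sites gives

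$$
D_j\ge\mathcal D_j-1-2B^{2j}\min(\nu,n)^{-1/2}.
$$

The last term has magnitude at most 1 when $B^{6j}\le\min(\nu,n)$. This proves Eq. (15).
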